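\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Div}{\mathrm{Div}_{f}}
\newcommand{\dv}{\mathrm{div}_{f}}
\newcommand{\Ps}{\P_{\mathrm{sing}}}
\newcommand{\pb}{\overline{p}}
\newcommand{\qb}{\overline{q}}
\newcommand{\Db}{\overline{D}}

\title{Fano's inequality for random variables, from two supporting lines}
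\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerchinovitz, M\'enard and Stoltz proved a Fano inequality for arbitrary
$f$--divergences and arbitrary families of $[0,1]$--valued random variables.
We derive it, in the same generality, by integrating two supporting lines of~$f$.
The proof starts from the definition of an $f$--divergence and calls on no
data-processing inequality, joint convexity, Jensen's inequality or auxiliary
randomization. Singular distributions and infinite values are allowed.
One more tangent line gives the refined Pinsker's inequality
behind the square-root form of the bound.
\end{abstract}

\section{Introduction}

Fano's inequality says that hypotheses that are close to a common distribution
cannot all be identified reliably. This makes it a standard source of lower bounds
in information theory and in statistics. In its usual statistical form, it concerns
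$N \geq 2$ distributions $\P_1,\ldots,\P_N$, a reference distribution $\Q$ and a
partition $A_1,\ldots,A_N$ of the sample space, and reads
\[
\frac{\ln(N)}{N} \sum_{i=1}^N \P_i(A_i) \leq \frac1N \sum_{i=1}^N \KL(\P_i,\Q) + \ln(2)\,.
\]

The restrictions in this statement were lifted over time. Countable sets of hypotheses
appear in \citet{HV94}, and continuous ones in \citet{DW13} and \citet{CGZ16}.
\citet{Gus03} allowed $f$--divergences, and random variables with sum~$1$ in place
of a partition. \citet{GMS20} brought these versions together in the inequality
\begin{equation}
\label{eq:intro}
\dv\!\left( \int_\Theta \E_{\P_\theta}[Z_\theta] \dd\nu(\theta),\,
\int_\Theta \E_{\Q_\theta}[Z_\theta] \dd\nu(\theta) \right)
\leq \int_\Theta \Div(\P_\theta,\Q_\theta) \dd\nu(\theta)\,,
\end{equation}
where $\nu$ is any prior, the $Z_\theta$ are any $[0,1]$--valued random variables,
and $\dv$ is the $f$--divergence between Bernoulli distributions.
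Together with an intermediate term, recalled in Theorem~\ref{th:main} below,
this is the last reduction of their Section~4.1, which their Section~7 singles out
as the main new result. We give a shorter and more elementary proof of it.

\paragraph{Contributions and outline.}
Section~\ref{sec:lines} fixes the notation and shows that any two lines below $f$
give a lower bound on the right-hand side of~\eqref{eq:intro}.
Section~\ref{sec:example} illustrates this with a pair of lines that yields the
classical form of Fano's inequality. Section~\ref{sec:general} picks the lines that
yield~\eqref{eq:intro} and lists the resulting explicit bounds.
The complete proof of the main result is made of Lemma~\ref{lm:lines} and
Section~\ref{sec:reduction}. Section~\ref{sec:lit} compares it with earlier proofs
and says which ideas are borrowed. Section~\ref{sec:pinsker} contains a short proof
of the refined Pinsker's inequality of \citet{OW05}, so that the explicit bounds
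are self-contained as well.

\section{Lower bounds on $f$--divergences from lines below $f$}
\label{sec:lines}

\subsection{$f$--divergences}

Throughout, $f : (0,+\infty) \to \R$ is convex with $f(1) = 0$, and
$0 \times (+\infty) = 0$. The limits
\[
f(0) = \lim_{t \downarrow 0} f(t) \qquad \text{and} \qquad
M_f = \lim_{t \to +\infty} \frac{f(t)}{t}
\]
exist in $(-\infty,+\infty]$. We use two textbook facts: $f$ is continuous, and at each
$s > 0$ it has a supporting line, that is, an affine function that lies below $f$
and equals $f(s)$ at~$s$.

\paragraph{Lines below $f$.}
Suppose that $at + b \leq f(t)$ for all $t > 0$. Letting $t \downarrow 0$ extends this
to $t = 0$. Dividing by $t$ and letting $t \to +\infty$, or else taking $t = 1$, gives
\begin{equation}
\label{eq:ab}
a \leq M_f \qquad \text{and} \qquad a + b \leq 0\,.
\end{equation}

\paragraph{Definition.}
Let $\P$ and $\Q$ be probability distributions on $(\Omega,\mathcal{F})$, with
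Lebesgue decomposition $\mathrm{d}\P = r \dd\Q + \mathrm{d}\Ps$, where $\Ps$ and $\Q$
are mutually singular. Their $f$--divergence \citep{AS66,Csi67} is
\begin{equation}
\label{eq:def}
\Div(\P,\Q) = \int_\Omega f(r) \dd\Q + M_f \, \Ps(\Omega)\,.
\end{equation}
A supporting line $a(t-1)$ at $1$ shows that the integral exists and that
$\Div(\P,\Q) \geq a\bigl(\P(\Omega)-1\bigr) = 0$.
We set $\dv(p,q) = \Div\bigl(\Ber(p),\Ber(q)\bigr)$ for $p,q \in [0,1]$.
When $f(t) = t\ln(t)$, these are the Kullback-Leibler divergences $\KL$ and $\kl$.

\subsection{The setting and the key inequality}
\label{sec:setting}

Let $(\Theta,\mathcal{G},\nu)$ be a probability space. For each $\theta \in \Theta$, let
$\P_\theta$ and $\Q_\theta$ be probability distributions on $(\Omega,\mathcal{F})$ and let
$Z_\theta : \Omega \to [0,1]$ be a random variable. We write
$p_\theta = \E_{\P_\theta}[Z_\theta]$ and $q_\theta = \E_{\Q_\theta}[Z_\theta]$.
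As in \citet{GMS20}, the only assumption is that $p_\theta$, $q_\theta$ and
$\Div(\P_\theta,\Q_\theta)$ are measurable in~$\theta$. Their averages are denoted by
\[
\pb = \int_\Theta p_\theta \dd\nu(\theta)\,, \qquad
\qb = \int_\Theta q_\theta \dd\nu(\theta)\,, \qquad
\Db = \int_\Theta \Div(\P_\theta,\Q_\theta) \dd\nu(\theta)\,.
\]

\begin{lemma}
\label{lm:lines}
If the lines $t \mapsto a_1 t + b_1$ and $t \mapsto a_0 t + b_0$ lie below $f$, then
\[
\Db \geq a_1 \pb + b_1 \qb + a_0 (1-\pb) + b_0 (1-\qb)\,.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and omit it from the notation. Set $A = a_1 Z + a_0(1-Z)$ and
$B = b_1 Z + b_0 (1-Z)$. At each point of $\Omega$, the line $t \mapsto At + B$ is a convex
combination of the two given lines, so it lies below~$f$. Hence $f(r) \geq Ar + B$
and $M_f \geq A$, and~\eqref{eq:def} gives
\[
\Div(\P,\Q) \geq \int_\Omega (Ar + B) \dd\Q + \int_\Omega A \dd\Ps
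= \E_{\P}[A] + \E_{\Q}[B]\,.
\]
The right-hand side equals $a_1 p_\theta + b_1 q_\theta + a_0(1-p_\theta) + b_0(1-q_\theta)$.
Integrate against~$\nu$.
\end{proof}

\section{How to choose the two lines: an example}
\label{sec:example}

Each choice of lines in Lemma~\ref{lm:lines} gives an inequality that is linear
in~$\pb$, and so can be solved for~$\pb$ at once. We show this first for the
Kullback-Leibler divergence.

\begin{proposition}
\label{prop:classic}
If $\Div = \KL$ and $0 < \qb < 1$, then
\[
\pb \leq \frac{\Db + \ln(2-\qb)}{\ln(1/\qb)} \leq \frac{\Db + \ln(2)}{\ln(1/\qb)}\,.
\]
\end{proposition}

\begin{proof}
The tangent to $t \ln(t)$ at $s$ is $(1+\ln s)\,t - s$. Take the tangents at
$s_0 = 1/(2-\qb)$ and $s_1 = s_0/\qb$. Since $\qb s_1 + (1-\qb) s_0 = 1$,
Lemma~\ref{lm:lines} reads
\[
\Db \geq \pb \ln(s_1) + (1-\pb)\ln(s_0) = \pb \ln(1/\qb) - \ln(2-\qb)\,. \qedhere
\]
\end{proof}

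\section{The general Fano-type inequalities, from the same lemma}
\label{sec:general}

\subsection{The Bernoulli reduction}
\label{sec:reduction}

The best lines touch $f$ at the ratios $\pb/\qb$ and $(1-\pb)/(1-\qb)$. These ratios may be
zero, infinite or undefined, so we add $\eps$ to every numerator and denominator.
The error this creates has a favorable sign, because $a + b \leq 0$.

\begin{theorem}[\citealp{GMS20}]
\label{th:main}
In the setting of Section~\ref{sec:setting}, for every convex
$f : (0,+\infty) \to \R$ with $f(1) = 0$,
\[
\dv(\pb,\qb) \leq \int_\Theta \dv(p_\theta,q_\theta) \dd\nu(\theta)
\leq \int_\Theta \Div(\P_\theta,\Q_\theta) \dd\nu(\theta)\,.
\]
\end{theorem}

\begin{proof}
Write $(x_1,y_1) = (\pb,\qb)$ and $(x_0,y_0) = (1-\pb,\,1-\qb)$. Fix $\eps > 0$ and let
$a_j t + b_j$ be a supporting line of $f$ at $s_j = (x_j+\eps)/(y_j+\eps)$.
By Lemma~\ref{lm:lines}, and then by $a_j + b_j \leq 0$,
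\begin{equation}
\label{eq:chain}
\Db \geq \sum_{j=0}^1 (a_j x_j + b_j y_j)
\geq \sum_{j=0}^1 \bigl( a_j (x_j+\eps) + b_j (y_j+\eps) \bigr)
= \sum_{j=0}^1 (y_j+\eps) \, f(s_j)\,.
\end{equation}
Let $\eps \downarrow 0$. If $y_j > 0$, the $j$--th term tends to $y_j f(x_j/y_j)$.
If $y_j = 0$, it tends to $x_j M_f$: it equals $(x_j+\eps) f(s_j)/s_j$, where
$s_j \to +\infty$ if $x_j > 0$ and $s_j = 1$ if $x_j = 0$.
By~\eqref{eq:def}, the two limits add up to $\dv(\pb,\qb)$.
This proves $\dv(\pb,\qb) \leq \Db$, which is~\eqref{eq:intro}.

Both stated inequalities follow from special cases of~\eqref{eq:intro}.
For the first, apply it on $\Omega = \{0,1\}$ to $\Ber(p_\theta)$, $\Ber(q_\theta)$ and
the identity random variable. The measurability assumption holds, since $\dv$ was just
written as a pointwise limit of continuous functions on $[0,1]^2$.
For the second, a one-point parameter set gives
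$\dv(p_\theta,q_\theta) \leq \Div(\P_\theta,\Q_\theta)$ for each $\theta$,
and we integrate.
\end{proof}

\subsection{The resulting explicit bounds}
\label{sec:explicit}

\begin{corollary}
\label{cor:explicit}
In the setting of Section~\ref{sec:setting}, assume that $0 < \qb < 1$. Then
\begin{align*}
\pb & \leq \qb + \sqrt{\frac{\Db}{\max\{\ln(1/\qb),\,2\}}}
&& \text{for } f(t) = t\ln(t) && \text{(Kullback-Leibler),} \\
\pb & \leq \qb + \sqrt{\qb\,\Db}
&& \text{for } f(t) = t^2 - 1 && \text{($\chi^2$),} \\
\pb & \leq \qb + \sqrt{\Db\,\bigl(1-\Db/4\bigr)}
&& \text{for } f(t) = \bigl(\sqrt{t}-1\bigr)^2 && \text{(Hellinger).}
\end{align*}
\end{corollary}

\begin{proof}
We follow \citet[Section~4.2]{GMS20} and bound $\dv(\pb,\qb)$ from below in
Theorem~\ref{th:main}. In the first case, the required bound is
Theorem~\ref{th:pinsker} of Section~\ref{sec:pinsker}.
In the second, $\dv(\pb,\qb) = (\pb-\qb)^2/\bigl(\qb(1-\qb)\bigr) \geq (\pb-\qb)^2/\qb$.
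In the third, $\Db \leq 2$ because $f(t) \leq t+1$ and $M_f = 1$.
Theorem~\ref{th:main} and the Cauchy-Schwarz inequality then give
\[
0 \leq 1 - \Db/2 \leq \sqrt{\pb}\sqrt{\qb} + \sqrt{1-\qb}\sqrt{1-\pb}
\leq \sqrt{1-(\pb-\qb)^2}\,,
\]
and it remains to square and rearrange.
\end{proof}

Events correspond to indicator functions $Z_\theta$. If $\nu$ is uniform on $N \geq 2$
points, the $Z_i$ sum to~$1$ and all $\Q_i$ equal some $\Q$, then $\qb = 1/N$,
and one may optimize over~$\Q$. Proposition~\ref{prop:classic} and
Corollary~\ref{cor:explicit} thus contain Proposition~4 and Lemmas~5--8 of \citet{GMS20}.

\section{Earlier proofs and comparison to them}
\label{sec:lit}

\paragraph{The simplification in brief.}
All the bounds above are known, and our contribution is the route to them.
It rests on two choices. First, $Z_\theta$ is used to mix two lines. The resulting bound
is affine in $(p_\theta,q_\theta)$, so that both the passage from events to random
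variables and the average over $\theta$ come down to linearity of the integral.
Second, the lines touch $f$ at perturbed ratios while the distributions stay unchanged,
which $a+b \leq 0$ permits. Supporting lines are thus needed only at interior points,
in dimension one, and all degenerate cases are confined to the limit
in~\eqref{eq:chain}. We have not seen this argument in the literature.

\paragraph{On integrating lines below $f$ (a classical idea).}
This is how Jensen's inequality is usually proved. The inequality
$\Div(\P,\Q) \geq \E_{\P}[A] + \E_{\Q}[B]$ is the easy half of the variational formula for
$f$--divergences (see, e.g., \citealp{NWJ10}), and \citet{EVG23} use such dualities to
bound Bayes risks. The closest use we know is by \citet[Appendix~B]{BVE26}, who obtain
the Bernoulli reduction for one event and one pair $\P \ll \Q$ by restricting the
variational formula to two-valued functions; they treat randomized tests with an
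auxiliary uniform variable. The constant $\ln(2-\qb)$ of
Proposition~\ref{prop:classic} goes back, for $\qb = 1/N$, to
\citet[Example~II.4]{Gun11}, who draws a tangent after the Bernoulli reduction.

\paragraph{On the $\eps$--perturbation (a known formula).}
The limit of $(y+\eps) f\bigl((x+\eps)/(y+\eps)\bigr)$ is a known way to extend the
perspective $y f(x/y)$ to the closed quadrant; see, e.g., \citet{HM17}. That this extension
is a supremum of linear forms is also part of general duality theory
\citep[Section~13]{Roc70}. The second inequality in~\eqref{eq:chain} is what
lets us do without that theory.

\subsection{On the proofs by data processing}

The proof of Theorem~\ref{th:main} by \citet{GMS20} goes through five auxiliary results:
\begin{itemize}
\item[--] Jensen's inequality on non-open convex sets, for functions that may be infinite;
\item[--] its conditional version, obtained with regular conditional distributions;
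\item[--] the data-processing inequality, obtained from the conditional version and the
Lebesgue decomposition of image measures;
\item[--] joint convexity of $\Div$, by data processing on $\{1,2\} \times \Omega$;
\item[--] the case of a single $[0,1]$--valued random variable, by data processing on
$\Omega \times [0,1]$, as in \citet{GaMS19}.
\end{itemize}
These results have other uses, but Theorem~\ref{th:main} needs none of them.
\citet[Theorem~2]{BOS26} prove~\eqref{eq:intro} for a constant $\Q_\theta$ by forming
joint laws of the parameter and the observation, adding a uniform variable, and
citing the data-processing inequality. Our proof builds no joint law, and therefore
needs no joint measurability in $(\theta,\omega)$.

\subsection{On the proofs by Jensen's inequality}

\citet[Theorem~II.1]{Gun11} already avoids data processing. He applies Jensen's
inequality to reweighted measures, for finitely many hypotheses, the Bayes test,
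a finite $f(0)$, and a divergence set to $+\infty$ unless $\P \ll \Q$.

The shortest earlier route that we know to the full statement can be assembled from
\citet{SW26}. Their Lemma~5 is a two-variable Jensen's inequality for the
extended-valued perspective of $f$ on the closed quadrant. As in the proof of their
Theorem~7, one rewrites $\Div$ as an integral of the perspective against a dominating
measure, splits it by homogeneity with weights $Z_\theta$ and $1-Z_\theta$, and applies
that lemma to each part. Two more applications, on $\Theta$, give the first inequality
of Theorem~\ref{th:main}. The analytic work then sits in the lemma, which is proved
separately. Our proof has no such prerequisite: it works on~\eqref{eq:def} as it stands,
and one choice of two lines handles the integrals over $\Omega$ and over $\Theta$ together.

\section{Proof of the lower bound on $\kl$ used in Section~\ref{sec:explicit}}
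\label{sec:pinsker}

For $q \in (0,1)$, let $\varphi(q) = \ln\bigl(q/(1-q)\bigr)/(2q-1)$, with $\varphi(1/2) = 2$.
The first inequality below is due to \citet{OW05}; its dual form is the inequality of
\citet{KS98}, see also \citet{BK13}. \citet[Section~8.2]{GMS20} prove it by minimizing
$\kl(p,q)/(p-q)^2$ over $p$, through an integral representation.
We instead draw a tangent in the variable $(2p-1)^2$. The idea of a tangent in a squared
variable is borrowed from the bound of \citet{JJ00} on the logistic function.

\begin{theorem}[Refined Pinsker's inequality]
\label{th:pinsker}
For all $p \in [0,1]$ and $q \in (0,1)$,
\[
\kl(p,q) \geq \varphi(q)\,(p-q)^2 \geq \max\bigl\{\ln(1/q),\,2\bigr\}\,(p-q)^2\,.
\]
\end{theorem}

\begin{proof}
Set $x = 2p-1$ and $y = 2q-1$. Expanding $\ln(1 \pm x)$, with continuity at $x = \pm 1$, gives
\[
g(p) := \ln(2) + p\ln(p) + (1-p)\ln(1-p) = G(x^2)\,, \qquad \text{where} \quad
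G(u) = \sum_{k \geq 1} \frac{u^k}{2k(2k-1)}\,.
\]
The coefficients are positive, so $G$ is convex on $[0,1]$ and $G' \geq G'(0) = 1/2$.
From $\ln\bigl(q/(1-q)\bigr) = g'(q) = 4y\,G'(y^2)$ we get
$\varphi(q) = 4G'(y^2) \geq 2$, which also holds at $q = 1/2$.
Now $\kl(p,q) = g(p) - g(q) - g'(q)(p-q)$, and $G$ lies above its tangent at $y^2$. Therefore
\begin{align*}
\kl(p,q) & = G(x^2) - G(y^2) - 2y(x-y)\,G'(y^2) \\
& \geq \bigl( x^2 - y^2 - 2y(x-y) \bigr)\, G'(y^2)
= (x-y)^2 \, G'(y^2) = \varphi(q)\,(p-q)^2\,.
\end{align*}
Finally, $\varphi(q)$ is the slope of the chord of $\ln$ between $q$ and $1-q$
(of its tangent, if $q = 1/2$). By concavity, this is at least the slope of the chord
between $q$ and $1$, namely $\ln(1/q)/(1-q) \geq \ln(1/q)$.
\end{proof}

\end{document}
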